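\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Gc{\mathcal{G}}
\def\Ic{\mathcal{I}}
\def\Pb{\overline{\mathbb{P}}}
\def\Pcb{\overline{\mathcal{P}}}
\def\Om{\Omega}
\def\Omb{\overline{\Omega}}
\def\om{\omega}
\def\eps{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\step}[1]{\par\smallskip\noindent{\rm (#1)}\ }

\title{A necessary and sufficient monotonicity principle for optimal Skorokhod embedding with finitely many marginals}
\author{Claude}
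\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{monotonicity principle} of Beiglb\"ock, Cox \& Huesmann states that an optimal Skorokhod embedding cannot be improved by stopping one path and letting another go on in its place. Unlike cyclical monotonicity in optimal transport, this condition does not imply optimality. We show that it does once finitely many pairs of paths may be exchanged together. For any finite number of marginals, and any bounded reward that is continuous in time and measurable in the path, an embedding is optimal if and only if it is carried by a set that no such exchange improves. One set serves for all optimizers. For rewards that are Lipschitz in time and compactly supported marginals, exchanges of $N$ pairs certify optimality up to an error of order $N^{-2}$, and this order is exact. For upper semicontinuous rewards, sufficiency fails.
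\end{abstract}

\section{Introduction}

Let $\mu=(\mu_1,\dots,\mu_n)$ be centered probability measures on $\R$ that increase in convex order. An embedding of $\mu$ is a Brownian motion $B$ together with stopping times $T_1\le\dots\le T_n$ such that $B_{T_k}\sim\mu_k$ for each $k$ and $B_{T_n\wedge\cdot}$ is uniformly integrable. The optimal Skorokhod embedding problem (SEP) asks for the embeddings that maximize the expectation of a reward $\Phi(B,T)$. Many of the classical solutions surveyed by Ob{\l}\'oj \cite{Obloj} solve such a problem. Since Hobson \cite{Hobson}, it has also been used to compute the extreme prices of an exotic option among all models calibrated to Vanilla options.

The general theory is modelled on optimal transport, whose fundamental theorem has two parts. The first is duality. For the optimal SEP, duality is due to Beiglb\"ock, Cox \& Huesmann \cite{BCH}, and Guo, Tan \& Touzi \cite{GTT} obtained it for $n$ marginals and rewards without regularity in the path. The second part says that a transport plan is optimal \emph{if and only if} it is carried by a cyclically monotone set, a property that is tested on finitely many points at a time. Sufficiency was proved in wide generality by Pratelli \cite{Pratelli}, Schachermayer \& Teichmann \cite{ST} and Beiglb\"ock, Goldstern, Maresch \& Schachermayer \cite{BGMS}. Versions for one-period martingale transport are in Beiglb\"ock \& Juillet \cite{BJ}, Griessler \cite{Griessler} and Backhoff-Veraguas \& Pammer \cite{BP}.

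For the optimal SEP, the second part has remained incomplete. The monotonicity principle of \cite{BCH} compares a path that goes on with a path that stops at the same level, and says that an optimizer gains nothing by exchanging their roles. Another proof is given in \cite{GTT2}, and the multi-marginal version in \cite{BCH2}. This condition is only necessary. For the cave embedding, it gives the shape of the two barriers but does not locate them, see Cox \& Kinsley \cite{CK} and Beiglb\"ock, Nutz \& Stebegg \cite{BNS}. For $n=1$, the latter paper constructs a set that carries exactly the optimal embeddings. That set is defined through a dual optimizer, and not by a comparison between its paths. The introduction of \cite{BNS} raises the problem of unifying the two results.

The objective of this paper is to solve that problem for bounded rewards that are continuous in time, with any finite number of marginals. We call a set of stopped paths \emph{monotone} if no simultaneous stop-go exchange on finitely many pairs increases the reward while preserving the marginals. This notion involves neither $\mu$ nor a dual variable. We prove the following.
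\begin{itemize}
\item An embedding is optimal if and only if it is carried by a monotone set, and a single monotone set carries all optimizers (Theorem \ref{th:main}). Sufficiency only needs a reward that is bounded from below and lower semicontinuous in time.
\item If only $N$ pairs are tested, the loss is at most of order $N^{-2}$ for Lipschitz rewards and compactly supported marginals. This order is attained, so no fixed number of pairs suffices (Theorem \ref{th:rate}).
\item Sufficiency fails for a bounded upper semicontinuous reward. It also fails, for Lipschitz rewards, if the futures of the paths may only be permuted (Section \ref{sec:examples}).
\end{itemize}

For sufficiency, the difficulty is that two embeddings differ on a continuum of paths, and finitely many of these paths do not reproduce the marginals. We select finitely many by a cubature theorem, and then repair the marginals exactly at a cost measured by local times. For necessity, we start from the duality of \cite{GTT} and attach a regret to each stopped path. No dual optimizer is needed.

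Section \ref{sec:main} contains the definitions, the main results and the examples. Section \ref{sec:MT} draws the consequence for martingale transport, and Section \ref{sec:proofs} gives the proofs.

\medskip
\noindent{\bf Notations.} (i) We use the canonical space of \cite{GTT}. Thus $\Om$ is the space of continuous real paths on $\R_+$ that start at $0$, $\P_0$ is the Wiener measure, $\Theta:=\{\theta\in\R_+^n:\theta_1\le\dots\le\theta_n\}$, and $(B,T)$ is the canonical element of $\Omb:=\Om\times\Theta$. We put $|\theta|:=\sum_k|\theta_k|$ and $(\om\otimes_t\om')_s:=\om_{s\wedge t}+\om'_{(s-t)^+}$. A function or a set on $\Omb$ is non-anticipative if it depends only on $(\om_{\theta_n\wedge\cdot},\theta)$.

\step{ii} We write $\eta(\Phi):=\int\Phi\,d\eta$. The $k$-th marginal $\eta^k$ of a finite measure $\eta$ on $\Omb$ is its image under $B_{T_k}$. The potential of a finite measure $\nu$ on $\R$ with a first moment is $U_\nu(x):=\int|y-x|\,\nu(dy)$. For two measures with the same mass and mean, the convex order $\nu\preceq\nu'$ is equivalent to $U_\nu\le U_{\nu'}$.

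\step{iii} Let $X$ be a Brownian motion in some filtration, with $X_0$ integrable and with local times $L^x$. A stopping time $S$ is \emph{standard} if it is finite and $X_{S\wedge\cdot}$ is uniformly integrable. We then put $U_S(x):=\E|X_S-x|$. The maximum of two standard times is standard. For stopping times $\sigma\le S$ with $S$ standard, the Tanaka and occupation formulas give
\begin{equation}\label{eq:tanaka}
U_S(x)-U_\sigma(x)=\E[L^x_S-L^x_\sigma],\qquad \int_\R(U_S-U_\sigma)\,dx=\E[S-\sigma].
\end{equation}

\section{Stop-go exchanges and the monotonicity principle}\label{sec:main}

\subsection{Embeddings and stop-go exchanges}

A \emph{node} of rank $k\in\{1,\dots,n\}$ is a tuple $z=(\om,t,\theta_1,\dots,\theta_{k-1})$, where $\om\in\Om$ is constant after $t$ and $0\le\theta_1\le\dots\le\theta_{k-1}\le t$. It describes a path observed up to time $t$ that waits for its $k$-th stop. Its \emph{level} is $\om_t$. A \emph{continuation} of $z$ is the law on $\Omb$ of
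\[
\big(\om\otimes_tW,\ \theta_1,\dots,\theta_{k-1},\ t+S_k,\dots,t+S_n\big),
\]
where $W$ is a Brownian motion started at $0$ on some filtered probability space and $S_k\le\dots\le S_n$ are standard stopping times. The continuation \emph{stops} if $S_k=0$ a.s. We denote the set of continuations of $z$ by $\Pcb[z]$.

\paragraph{Optimal SEP}
Let $o$ be the node of rank $1$ with $t=0$, and let $\Pcb:=\Pcb[o]$. Throughout, $\mu_1\preceq\dots\preceq\mu_n$ are centered probability measures with finite first moments. The reward $\Phi:\Omb\to\R$ is Borel, non-anticipative and bounded from below. The weak formulation of \cite{BCH,GTT} is
\[
P(\mu):=\sup_{\Pb\in\Pcb(\mu)}\Pb(\Phi),\qquad
\Pcb(\mu):=\{\Pb\in\Pcb:\ \Pb^k=\mu_k,\ k=1,\dots,n\}.
\]

\begin{Definition}\label{def:monotone}
An \emph{exchange} of size $N$ consists of the following data, for $i=1,\dots,N$:
\begin{itemize}
\item a weight $w_i>0$, and two nodes $f_i,g_i$ with the same rank and the same level;
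\item continuations $Q_i,Q_i'\in\Pcb[f_i]$ and $R_i,R_i'\in\Pcb[g_i]$, such that $R_i$ and $Q_i'$ stop.
\end{itemize}
We denote it by the pair of measures
\[
\eta:=\sum_{i=1}^Nw_i(Q_i+R_i),\qquad \eta':=\sum_{i=1}^Nw_i(Q_i'+R_i'),
\]
and call it \emph{balanced} if $\eta^k=\eta'^k$ for all $k$. A Borel set $\Gamma\subset\Omb$ is \emph{$N$-monotone} if
\[
\eta'(\Phi)\le\eta(\Phi)
\]
for every balanced exchange of size at most $N$ such that $\eta$ is carried by $\Gamma$. It is \emph{monotone} if it is $N$-monotone for every $N$.
\end{Definition}

Suppose for instance that $n=1$ and $\Gamma$ is non-anticipative. Then the $g_i$ are stopped paths of $\Gamma$, and the $f_i$ are paths that go on and end in $\Gamma$. The exchange stops the $f_i$ and restarts the $g_i$, in such a way that the $g_i$ jointly deliver the terminal law that the $f_i$ delivered. When $N=1$ and $g_1$ takes over the stopping rule of $f_1$, this is the stop-go comparison of \cite{BCH}.

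The requirement that $R_i$ and $Q_i'$ stop is essential. Without it one could take $f_1=g_1=o$ and replace one whole embedding by another, and sufficiency would be a tautology.

\subsection{The main results}

\begin{Assumption}\label{as:lsc}
The map $\theta\mapsto\Phi(\om,\theta)$ is lower semicontinuous for $\P_0$-a.e. $\om$.
\end{Assumption}

\begin{Assumption}\label{as:cont}
The reward $\Phi$ is bounded, and $\theta\mapsto\Phi(\om,\theta)$ is continuous for $\P_0$-a.e. $\om$.
\end{Assumption}

\begin{Theorem}\label{th:main}
{\rm (i)} Under Assumption \ref{as:lsc}, every $\Pb\in\Pcb(\mu)$ carried by a monotone set is optimal.

\step{ii} Under Assumption \ref{as:cont}, there is a non-anticipative monotone set $\Gamma_\mu$ that carries every optimal $\Pb\in\Pcb(\mu)$. Hence, for $\Pb\in\Pcb(\mu)$,
\[
\Pb\ \text{is optimal}\quad\Longleftrightarrow\quad\Pb(\Gamma_\mu)=1\quad\Longleftrightarrow\quad\Pb\ \text{is carried by a monotone set}.
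\]
\end{Theorem}

Optimizers exist under Assumption \ref{as:cont}, by \cite[Theorem 2.4]{GTT}. The next result measures what a bounded number of pairs can detect.

\begin{Theorem}\label{th:rate}
{\rm (i)} Suppose that $\mu_n$ is carried by $[-a,a]$, and that $|\Phi(\om,\theta)-\Phi(\om,\theta')|\le K|\theta-\theta'|$ for all $\om,\theta,\theta'$. If $\Pb\in\Pcb(\mu)$ is carried by an $N$-monotone set, then
\[
P(\mu)-\Pb(\Phi)\le C\,n^5\,\frac{Ka^2}{N^2},
\]
where $C$ is a universal constant.

\step{ii} Let $n=1$. For every $N$ there are $a,K>0$, a marginal $\mu$, a bounded $\Phi$ and an embedding $\Pb$ satisfying the hypotheses of {\rm (i)}, for which $P(\mu)-\Pb(\Phi)\ge 10^{-5}Ka^2/N^2$.
\end{Theorem}

\subsection{Discussion and examples}\label{sec:examples}

\begin{Remark}
As in \cite{GTT}, no regularity in $\om$ is required. Assumption \ref{as:cont} covers all bounded continuous functions of the times $T_k$ and of the position, maximum, minimum and local time at these times. The necessary conditions of \cite{BCH,BCH2} and the one-marginal result of \cite{BNS} allow Borel rewards. Example \ref{ex:usc} shows that Theorem \ref{th:main} cannot hold in that generality. We do not look for the best growth condition in part (ii). Without any integrability condition, optimality need not be a property of the support, see \cite{BNS}.
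\end{Remark}

\begin{Remark}
The proof of part (ii) does not use the pairing in Definition \ref{def:monotone}. It shows that any finite weighted family of continuations carried by $\Gamma_\mu$ is optimal among the continuations of the same nodes with the same total marginals.
\end{Remark}

\begin{Example}[Proof of Theorem \ref{th:rate} (ii)]\label{ex:rate}
Let $a:=96N+1$, and let $O$ be the set of odd integers in $[-a,a]$. Let $\tau_0$ be the exit time of $B$ from $(-\frac12,\frac12)$. Its law has no atom, so some Borel function $Y$ of $\tau_0$ is uniform on $O\setminus\{\pm a\}$. Let $\tau$ be the hitting time of $\{Y,-a\,\mathrm{sign}\,Y\}$, and let $\mu$ be the law of $B_\tau$. Then $\mu(\{y\})\ge1/(2a)$ for $y\in O\setminus\{\pm a\}$, and $\E[\tau]=a(a-1)/2$. Define
\[
\Phi(\om,\theta):=\varphi\big((\theta-\tau(\om))^+\big),\qquad \varphi(u):=2(u\wedge10)-(u\wedge a^2),\qquad\Gamma:=\{\theta=\tau(\om)\}.
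\]
This reward is bounded, and Lipschitz in $\theta$ with $K=1$. The law $\Pb$ of $(B,\tau)$ is carried by $\Gamma$, and $\Pb(\Phi)=0$.

\step{i} Let $S$ be a standard time with $|x+W_S|\le a$, and put $\ell(y):=\E|x+W_S-y|-|x-y|$. By \eqref{eq:tanaka}, the expected time spent by $W$ in $[-1,1]$ before $S$ is at most $2\sup\ell$. The probability that $W$ leaves $[-1,1]$ before $S$ is at most $\E|W_S|=\ell(x)$. Hence $\E[S\wedge10]\le12\sup\ell$. The expected exit time from $(-a,a)$ is at most $a^2$, so $\E(S-a^2)^+\le a^2\,\P(S>a^2)$, and therefore $\E[S]\le2\E[S\wedge a^2]$. It follows that
\begin{equation}\label{eq:graft}
\E[\varphi(S)]\le24\sup\ell-\tfrac12\textstyle\int\ell .
\end{equation}

\step{ii} Consider a balanced exchange of size at most $N$ with $\eta$ carried by $\Gamma$. The level $x_i$ of $g_i$ lies in $O$. Thus $Y$ is already known at $f_i$, and $Q_i$ runs until the exit from an interval of length greater than $a$. The function $\ell_i:=U_{Q_i^1}-|x_i-\cdot|$ is a tent over this interval, so $\sup\ell_i\le\frac2a\int\ell_i$. The sum $\bar\ell:=\sum_iw_i\ell_i$ satisfies the same inequality. Define $\ell_i'$ in the same way from $R_i'$. Balance gives $\sum_iw_i\ell_i'=\bar\ell$, hence $w_i\sup\ell_i'\le\sup\bar\ell$. Since $Q_i'(\Phi)=0$, \eqref{eq:graft} yields
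\[
\eta'(\Phi)\le\Big(\frac{48N}a-\frac12\Big)\int\bar\ell\le0=\eta(\Phi).
\]
So $\Gamma$ is $N$-monotone.

\step{iii} We now improve $\Pb$. Let $\tau_1\le\tau$ be the exit time from $(-1,1)$, and let $\ell_*:=U_\tau-U_{\tau_1}$. Then $0\le\ell_*\le a$, and $\ell_*$ is affine between the points of $O$ and vanishes outside $(-a,a)$. With probability $p:=1/(2a^2)$, independently of $B$, stop at $\tau_1$. This lowers the potential by $p\ell_*$. Among the other paths that end at $y\in O\setminus\{\pm a\}$, restart a mass $m_y:=p\ell_*(y)/2\le(1-p)\mu(\{y\})$, and run it until it has moved by $2$. This raises the potential by $\sum_ym_y(2-|\cdot-y|)^+=p\ell_*$. We have thus obtained another embedding of $\mu$, and integration gives $\sum_ym_y=p(\E[\tau]-1)/4\ge1/20$.

The exit time $S$ from $(-2,2)$ has $\E[S]=4$ and $\E[S^2]=80/3$. Hence $\E(S-10)^+\le\E[S^2]/40=2/3$ and $\E[\varphi(S)]\ge8/3$. Consequently $P(\mu)\ge1/10\ge10^{-5}a^2/N^2$. \qed
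\end{Example}

\begin{Remark}
The most literal analogue of cyclical monotonicity would only permute the stopping rules among nodes of the same level. This is not sufficient, however many nodes are used. In Example \ref{ex:rate}, consider two nodes of the same level that have continuations carried by $\Gamma$, and give the first the stopping rule of the second. If the path is still running at its own time $\tau$, then what remains of the rule is the exit from an interval of length greater than $a$. By \eqref{eq:graft}, the expected reward is at most $0$. So no permutation improves $\Pb$, although $\Pb$ is not optimal.
\end{Remark}

\begin{Example}[Failure for an upper semicontinuous reward]\label{ex:usc}
Let $n=1$, let $\mu$ be the standard Gaussian law, and let $\Gamma:=\{\theta=1\}$. Put
\[
\Phi(\om,\theta):=\begin{cases}0&\text{if }\theta\le1,\\ 1&\text{if }\theta>1\text{ and }|\om_\theta-\om_1|=1,\\ -1&\text{otherwise.}\end{cases}
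\]
This reward is upper semicontinuous on $\Omb$.

The set $\Gamma$ is monotone. Indeed, take a balanced exchange with $\eta$ carried by $\Gamma$. Each $g_i$ has time $1$, and each $f_i$ has some time $t_i\le1$ and level $x_i$. Let $m$ be the sum of the $w_i$ with $t_i<1$. The marginal of $\zeta:=\sum_iw_iR_i'$ is $\sum_iw_i\,\mathcal N(x_i,1-t_i)$, whose diffuse part has mass $m$. Under $\zeta$, the event $\{\Phi\ge0\}$ forces $B_T$ into the finite set of the points $x_i$, $x_i\pm1$. Thus $\zeta(\Phi=-1)\ge m$. Comparing second moments gives $\zeta(\Phi=1)\le\sum_iw_i(1-t_i)\le m$. Hence $\eta'(\Phi)\le0=\eta(\Phi)$.

Yet the embedding $T=1$ is not optimal. Let $p_t$ be the heat kernel and $h(x):=(1-|x|)^+$. Put $u:=\eps\,h*p_{1/4}$ and $v:=\eps\int_{1/4}^{3/4}p_t\,dt$. For small $\eps>0$ we have $u\le p_{1/2}$ and $u*p_{1/2}+v\le p_1$. Stop the density $u$ at time $1/2$. At time $1$, let the density $v$ run until it has moved by $1$, and stop the rest. The terminal density is
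\[
p_1+u-u*p_{1/2}+\tfrac12\,v*h''=p_1,
\]
because $\frac12v''=\eps(p_{3/4}-p_{1/4})$. The expected reward is $\eps/2>0$.
\end{Example}

\section{Application to martingale transport}\label{sec:MT}

Fix $0<t_1<\dots<t_n=1$. Let $X$ be a continuous martingale on $[0,1]$ with $X_0=0$, and write $X=W_{\langle X\rangle}$ by the Dambis--Dubins--Schwarz theorem. We consider payoffs
\[
\xi(X):=\Phi(\overline X),\qquad \overline X:=\big(W,\langle X\rangle_{t_1},\dots,\langle X\rangle_{t_n}\big).
\]
They include bounded continuous options on the running extrema and the realized variance at the dates $t_k$. We call $X$ \emph{optimal} if it maximizes $\E[\xi(X)]$ among such martingales with the same marginals at these dates.

\begin{Corollary}
Let Assumption \ref{as:cont} hold. Then $X$ is optimal if and only if $\overline X$ lies a.s. in a monotone set. If $X$ is optimal, so is every continuous martingale whose law is absolutely continuous with respect to that of $X$.
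\end{Corollary}

\begin{proof}
If $X$ has marginals $\mu$, the law of $\overline X$ belongs to $\Pcb(\mu)$. Every element of $\Pcb(\mu)$ arises in this way, by the time change in the proof of \cite[Theorem 3.1]{GTT}. The first claim is therefore Theorem \ref{th:main}. Since $\Gamma_\mu$ is non-anticipative, the event $\{\overline X\in\Gamma_\mu\}$ depends only on $(X,\langle X\rangle)$. It keeps probability one under an absolutely continuous change of law, and the second claim follows from the first.
\end{proof}

In financial terms, a calibrated model attains the upper price bound of $\xi$ exactly when, outside a null set, no reallocation of future variance between finitely many pairs of price histories raises the price of $\xi$ and leaves all Vanilla prices unchanged.

\section{Proof of Theorems \ref{th:main} and \ref{th:rate}}\label{sec:proofs}

Section \ref{sec:lemmas} provides two lemmas. One repairs the marginals of a finite family of continuations, and the other extracts a finite exchange from two embeddings. Sufficiency and the rate follow in Section \ref{sec:suff}, and necessity in Section \ref{sec:nec}. Adding a constant to $\Phi$, we assume $\Phi\ge0$.

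\subsection{Technical lemmas}\label{sec:lemmas}

We use two classical results.
\begin{itemize}
\item[(A)] If a Brownian motion $X$ has initial law $\nu\preceq\nu'$, then, possibly after adding an independent randomization, there is a standard time $S$ with $X_S\sim\nu'$. See \cite{CW,Obloj}.
\item[(B)] Given $N$ integrable functions on a finite measure space and a set of full measure, there are at most $N$ points of this set, and positive weights, that reproduce the $N$ integrals. This is Richter's form of Tchakaloff's theorem \cite{Richter,BT}.
\end{itemize}

Let $S,S'$ be standard times for $X$, and let $b,h>0$. If $|S-S'|>h$, then either $X$ spends more than $h$ in $[-b,b]$ between these times, or it leaves $[-b,b]$ before $S\vee S'$. The occupation formula and Doob's inequality give
\begin{equation}\label{eq:prob}
\P(|S-S'|>h)\le\frac{2b}h\,\sup_x\E|L^x_S-L^x_{S'}|+\frac{\E|X_S|+\E|X_{S'}|}b .
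\end{equation}

The first lemma is related to the stability results of \cite{Guo,BP,Wiesel,BJMP}. We need the following form, which keeps the Brownian path, the nodes and the prescribed stops unchanged.

\begin{Lemma}\label{lem:repair}
Let $\eta=\sum_jw_jM_j$ and $\eta'=\sum_jw_jM_j'$ be finite sums, where $w_j>0$ and $M_j,M_j'\in\Pcb[z_j]$. Put $\eps:=\max_k\|U_{\eta^k}-U_{\eta'^k}\|_\infty$. Then there are $M_j''\in\Pcb[z_j]$ such that $\eta'':=\sum_jw_jM_j''$ has the same marginals as $\eta$. There is also a measure $\pi$ on $\Om\times\Theta\times\Theta$, with coordinates $(B,T',T'')$, under which $(B,T')\sim\eta'$ and $(B,T'')\sim\eta''$. They can be chosen with the following properties.

\step{i} For all $k$ and all $b,h>0$,
\[
\pi(|T_k'-T_k''|>h)\le\frac{10\,nb\,\eps}h+\frac{\eta^n(|x|)+\eta'^n(|x|)}b .
\]
\step{ii} If $\eta^n$ and $\eta'^n$ are carried by $[-a,a]$, then $\int|T'-T''|\,d\pi\le10\,n^2a\,\eps$.

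\step{iii} If $(\eta,\eta')$ is an exchange, with the $f_i,g_i$ as nodes $z_j$, then so is $(\eta,\eta'')$.
\end{Lemma}

\begin{proof}
{\bf 1.} By homogeneity, assume $\sum_jw_j=1$. Draw an index $j$ with probability $w_j$ at time $0$, and realize $M_j'$. This gives a Brownian motion $X$, started at the level of $z_j$, and standard times $S_1'\le\dots\le S_n'$. Here we set $S_k':=0$ when $k$ is smaller than the rank of $z_j$. Carry out the same construction for the $M_j$, and let $\nu_k$ be the resulting law of the position at the $k$-th time. Let $\nu_0$ be the law of $X_0$. Then $\nu_0\preceq\nu_1\preceq\dots\preceq\nu_n$. The nodes of rank greater than $k$ contribute equally to both families, so
\[
U_{\nu_k}-U_{S_k'}=U_{\eta^k}-U_{\eta'^k}.
\]

Let $E_k$ be the event that the chosen node has rank greater than $k$. In case (iii), we add to $E_k$ the event that the chosen index is that of some $f_i$ of rank $k$. The events $E_k$ decrease in $k$, and $S_k'=0$ on $E_k$. Moreover,
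\begin{equation}\label{eq:frozen}
\nu_k^\circ:=\P(X_0\in\cdot\,,E_k)\le\nu_k .
\end{equation}
In case (iii) this holds because $g_i$ has the same weight, rank and level as $f_i$, and $R_i$ stops.

\smallskip
{\bf 2.} Put $S_0=S_0':=0$. We construct increasing standard times $S_k$ such that
\begin{equation}\label{eq:induction}
X_{S_k}\sim\nu_k,\qquad S_k=0\ \text{on }E_k,\qquad \sup_x\E\big(L^x_{S_k}-L^x_{S_k'}\big)^+\le2k\eps .
\end{equation}
Given $S_{k-1}$, let $\sigma:=S_{k-1}$ and $\tau:=\sigma\vee S_k'$. Both vanish on $E_k$. By \eqref{eq:tanaka} and the induction hypothesis, $0\le U_\tau-U_{S_k'}\le2(k-1)\eps$. Hence $U_\tau-U_{\nu_k}\le(2k-1)\eps$.

Consider the stopping times $\rho$ with $\sigma\le\rho\le\tau$ and $U_\rho\le U_{\nu_k}$. This class contains $\sigma$, and it is closed under increasing limits by Fatou's lemma. It has a maximal element $\rho$. Indeed, take the limit of an increasing sequence in which $\rho_{l+1}$ minimizes $\E[e^{-\rho}]$ up to $1/l$ among the elements above $\rho_l$. Let $F$ be the closed set $\{U_\rho=U_{\nu_k}\}$. We claim that
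\begin{equation}\label{eq:contact}
X_\rho\in F\quad\text{a.s. on }\{\rho<\tau\}.
\end{equation}
Otherwise there is a bounded open interval $I$, with closure disjoint from $F$, such that $\{\rho<\tau,\,X_\rho\in I\}$ has positive probability. On this event, delay $\rho$ until the first of $\tau$, $\rho+h$ and the next exit from $I$. The potential is unchanged outside $I$, and it increases by at most $\sqrt h$ in $I$. For small $h$ this contradicts maximality.

By \eqref{eq:contact}, the continuous function
\[
d(x):=U_\tau(x)-U_\rho(x)=\E\big[|X_\tau-x|-|X_\rho-x|\,;\,\rho<\tau\big]
\]
is convex on each component of $\R\setminus F$. It tends to $0$ at $\pm\infty$, and it equals $U_\tau-U_{\nu_k}$ on $F$. Therefore $d\le(2k-1)\eps$ on $\R$.

The law of $X_\rho$ is below $\nu_k$ in convex order. Subtracting $\nu_k^\circ$ and using \eqref{eq:frozen}, we get $\P(X_\rho\in\cdot\,,E_k^c)\preceq\nu_k-\nu_k^\circ$. Apply (A) after time $\rho$ on $E_k^c$. This gives a standard time $S_k\ge\rho$ with the first two properties in \eqref{eq:induction}. The third follows from
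\[
\E\big(L^x_{S_k}-L^x_{S_k'}\big)^+\le\E\big[L^x_{S_k}-L^x_\rho\big]+\E\big[L^x_\tau-L^x_{S_k'}\big]
=d(x)+U_{\nu_k}(x)-U_{S_k'}(x)\le2k\eps .
\]

\smallskip
{\bf 3.} Conditionally on the index $j$, the times $S_k$ define a continuation $M_j''$ of $z_j$. Let $\pi$ be the joint law of the concatenated path and the two families of times. The first two properties in \eqref{eq:induction} give the marginals of $\eta''$, and (iii). Since $|u|=2u^+-u$, the third gives $\E|L^x_{S_k}-L^x_{S_k'}|\le(4k+1)\eps\le5n\eps$. Now (i) follows from \eqref{eq:prob}. In case (ii), $X$ stays in $[-a,a]$ up to $S_n\vee S_n'$, and we integrate the last bound over $x\in[-a,a]$ and sum over $k$.
\end{proof}

The second lemma rests on (B), which was applied to martingales by Beiglb\"ock \& Nutz \cite{BN}. For each $k$, let $\Ic_k$ be a finite partition of $\R$ into at least two intervals, singletons being allowed. Choose a finite endpoint $c_I$ of each cell $I$, and put
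\[
J:=\sum_k\#\Ic_k,\qquad e(\Ic):=\max_k\max_{I\in\Ic_k}\int_I|y-c_I|\,\mu_k(dy).
\]
Since the $\mu_k$ have first moments, $e(\Ic)$ can be made arbitrarily small.

\begin{Lemma}\label{lem:extract}
Let $\Pb,\Pb'\in\Pcb(\mu)$, with $\Pb(\Gamma)=1$ and $\Pb(\Phi)<\infty$. Let $\Psi$ be a Borel function on $\Omb$ with $0\le\Psi\le\Phi$ and $\Pb'(\Psi)<\infty$. Then there is an exchange $(\eta,\eta')$ of size at most $4J+2$, possibly empty, with $\eta$ carried by $\Gamma$ and
\begin{gather}
\eta'(\Psi)-\eta(\Phi)\ge\Pb'(\Psi)-\Pb(\Phi)-(n+1)\Pb(\Phi-\Psi),\label{eq:gain}\\
\max_k\|U_{\eta^k}-U_{\eta'^k}\|_\infty\le2(n+2)\,e(\Ic).\label{eq:error}
\end{gather}
Moreover, $\eta$ has mass at most $2$, the measures $\eta^n$ and $\eta'^n$ are carried by the support of $\mu_n$, and $\eta^n(|x|)+\eta'^n(|x|)\le2(n+2)\mu_n(|x|)$.
\end{Lemma}

\begin{proof}
{\bf 1.} Realize $\Pb$ and $\Pb'$ as the laws of $(B,T)$ and $(B,T')$ in one filtration, by Lemma \ref{lem:app} (i). On $D:=\{T\ne T'\}$, let
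\[
\kappa:=\min\{k:T_k\ne T_k'\},\qquad\zeta:=T_\kappa\wedge T_\kappa',\qquad Z:=(B_{\zeta\wedge\cdot},\zeta,T_1,\dots,T_{\kappa-1}),
\]
and put $\zeta:=\infty$ off $D$. Then $\zeta$ is the first time at which the two records of stops differ. It is a stopping time, and $Z$ and the event $\{T_\kappa=\zeta\}$ are known at time $\zeta$. Let $M$ and $M'$ be the conditional laws of $(B,T)$ and $(B,T')$ given these two data. By Lemma \ref{lem:app} (ii), both belong to $\Pcb[Z]$ a.s. on $D$.

We define on $D$ a random pair $(f,g)$ with continuations $Q,Q',R,R'$. If $T_\kappa=\zeta$, then $M$ stops, and we put
\[
f=g:=Z,\qquad Q=Q'=R:=M,\qquad R':=M'.
\]
If $T_\kappa'=\zeta$, then $M'$ stops, and we put $f:=Z$, $Q:=M$, $Q':=M'$. To find a partner for $f$ when $\kappa=k$, consider under $\Pb$ the node $G_k:=(B_{T_k\wedge\cdot},T_k,T_1,\dots,T_{k-1})$. On an extension of the space, draw $g$ from the conditional law of $G_k$ given $B_{T_k}=x$, where $x$ is the level of $Z$. Let $R=R'$ be the conditional law of $(B,T)$ given $G_k=g$. Here $x=B_{T_k'}$, so the law of $x$ restricted to this event is dominated by $\mu_k$. Hence, almost surely, $g$ has level $x$, and $R$ is a continuation of $g$ that stops. Also, the expectation of $R$ on this event is dominated by $\Pb$.

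The averaged measures $\bar\eta:=\E[Q+R;D]$ and $\bar\eta':=\E[Q'+R';D]$ therefore satisfy
\[
\bar\eta=\P\big((B,T)\in\cdot\,,D\big)+\xi,\qquad\bar\eta'=\P\big((B,T')\in\cdot\,,D\big)+\xi,\qquad0\le\xi\le(n+1)\Pb .
\]
Since $T=T'$ off $D$, we have $\bar\eta^k=\bar\eta'^k\le(n+2)\mu_k$. Since $\Psi\le\Phi$, the pair $(\bar\eta,\bar\eta')$ satisfies \eqref{eq:gain}. Almost surely on $D$, the measure $Q+R$ is carried by $\Gamma$, and the $n$-th marginals of all four continuations are carried by the support of $\mu_n$.

\smallskip
{\bf 2.} Apply (B) on $D$ to the following $4J+2$ random variables:
\begin{itemize}
\item the mass and the first moment of $(Q+R)^k$ and of $(Q'+R')^k$ on each $I\in\Ic_k$;
\item $(Q'+R')(\Psi)-(Q+R)(\Phi)$ and $(Q+R+Q'+R')^n(|x|)$.
\end{itemize}
We choose the points where all the almost sure properties of Step 1 hold. The resulting exchange satisfies every claim, except that \eqref{eq:error} remains to be checked.

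Let $x\in I\in\Ic_k$. The function $y\mapsto|y-x|$ is affine on every other cell, and $y\mapsto|y-c_I|$ is affine on $I$. Thus
\[
\big|U_{\eta^k}(x)-U_{\eta'^k}(x)\big|=\Big|\int_I\big(|y-x|-|c_I-x|\big)\,d(\eta^k-\eta'^k)\Big|\le2\int_I|y-c_I|\,d\bar\eta^k,
\]
and \eqref{eq:error} follows.
\end{proof}

\subsection{Proof of sufficiency and of the rate}\label{sec:suff}

\begin{proof}[Proof of Theorem \ref{th:main} {\rm (i)}]
Let $\Pb$ be carried by a monotone set $\Gamma$, and suppose that $\Pb'(\Phi)>\Pb(\Phi)$ for some $\Pb'\in\Pcb(\mu)$. Put
\[
\Phi_K(\om,\theta):=K\wedge\inf_{\theta'\in\Theta}\big\{\Phi(\om,\theta')+K|\theta-\theta'|\big\}.
\]
This function is universally measurable, since its strict sublevel sets are analytic. By Assumption \ref{as:lsc}, it increases to $\Phi$ almost everywhere for $\Pb+\Pb'$ as $K\to\infty$. Hence we can fix $K$ and a Borel function $0\le\Psi\le\Phi_K$ such that the right side of \eqref{eq:gain} is a number $\gamma>0$. For all $\om,\theta',\theta''$,
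\[
\Phi(\om,\theta'')\ge\Psi(\om,\theta')-K\big(|\theta'-\theta''|\wedge1\big).
\]

Apply Lemma \ref{lem:extract} and then Lemma \ref{lem:repair}. We obtain a balanced exchange $(\eta,\eta'')$, with $\eta$ carried by $\Gamma$, such that for all $b,h>0$,
\begin{align*}
\eta''(\Phi)-\eta(\Phi)&\ge\gamma-K\int\big(|T'-T''|\wedge1\big)\,d\pi\\
&\ge\gamma-Kn\Big(2h+\frac{20\,n(n+2)\,b\,e(\Ic)}h+\frac{2(n+2)\mu_n(|x|)}b\Big).
\end{align*}
Choose $h$ small, $b$ large, and then partitions with $e(\Ic)$ small. The right side becomes positive, which contradicts the monotonicity of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate} {\rm (i)}]
The value $\Phi(\om,0)$ does not depend on $\om$, and $\E|T|\le na^2$ under any embedding of $\mu$. So $\Phi$ is integrable and $P(\mu)-\Pb(\Phi)\le2nKa^2$. This settles the case $N<22n$.

Otherwise let $m:=\lfloor N/(22n)\rfloor\ge N/(44n)$. Take $m+1$ equally spaced points from $-a$ to $a$, together with the quantiles of $\mu_k$ of orders $1/m,\dots,(m-1)/m$. Let $\Ic_k$ consist of these points and of the components of their complement. Then $4J+2\le4n(4m+1)+2\le N$. Each bounded open cell has length at most $2a/m$ and mass at most $1/m$, and the unbounded cells have no mass. Hence $e(\Ic)\le2a/m^2$.

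Let $\Pb'\in\Pcb(\mu)$. Lemma \ref{lem:extract} with $\Psi=\Phi$, followed by Lemma \ref{lem:repair} (ii) and (iii), gives a balanced exchange of size at most $N$ with
\[
0\ge\eta''(\Phi)-\eta(\Phi)\ge\Pb'(\Phi)-\Pb(\Phi)-\frac{40\,n^2(n+2)\,Ka^2}{m^2}.
\]
The claim follows from $m\ge N/(44n)$.
\end{proof}

\subsection{Proof of necessity}\label{sec:nec}

Let Assumption \ref{as:cont} hold. After scaling, $0\le\Phi\le1$. Fix a Borel set $\Om_0$ of full Wiener measure on which $\Phi(\om,\cdot)$ is continuous. For $\lambda=(\lambda_1,\dots,\lambda_n)$, write $\lambda(\om,\theta):=\sum_k\lambda_k(\om_{\theta_k})$ and $\mu(\lambda):=\sum_k\mu_k(\lambda_k)$. By \cite[Theorem 2.4 (i) and Lemma 4.5]{GTT},
\begin{equation}\label{eq:duality}
P(\mu)=\inf_\lambda\Big\{\sup_{\Pb\in\Pcb}\Pb(\Phi-\lambda)+\mu(\lambda)\Big\},
\end{equation}
where the $\lambda_k$ range over the continuous functions of linear growth.

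As in \cite{GTT2}, the set $\Gamma_\mu$ will be defined by a minimizing sequence in \eqref{eq:duality}. We must control every continuation carried by $\Gamma_\mu$, including those that are singular with respect to all optimizers. This needs a bound that is uniform along the sequence.

\subsubsection{Reduction to bounded perturbations of convex functions}

Convex envelopes are used in a similar way in \cite{BNS,NST}.

\begin{Lemma}\label{lem:dual}
For every $\eps>0$ there are Lipschitz convex functions $\chi_1,\dots,\chi_n$ and Lipschitz functions $\beta_1,\dots,\beta_n$ with values in $[0,2]$, such that, with $\chi_{n+1}:=0$ and $\lambda_k:=\beta_k+\chi_k-\chi_{k+1}$,
\[
\sup_{\Pb\in\Pcb}\Pb(\Phi-\lambda)\le0,\qquad\mu(\lambda)\le P(\mu)+\eps .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:duality}, after adding a constant, some $\lambda^0$ satisfies these two inequalities, the second strictly. The Lipschitz majorants $\sup_y\{\lambda_k^0(y)-K|x-y|\}$ decrease to $\lambda^0_k$ as $K\to\infty$. So we may assume that $\lambda^0$ is Lipschitz.

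For $k=n,\dots,1$, let $\chi_k(x)$ be the infimum of the averages of $\lambda_k^0+\chi_{k+1}$ over the laws with mean $x$ and at most two atoms. This convex envelope is either Lipschitz or identically $-\infty$. It is approached by $\E\sum_{j\ge k}\lambda_j^0(x+W_{S_j})$, where $S_k\le\dots\le S_n$ are successive exit times from bounded intervals. The value $-\infty$ would contradict the first inequality, so each $\chi_k$ is Lipschitz. Put $\beta_k^0:=\lambda_k^0+\chi_{k+1}-\chi_k\ge0$ and $\beta_k:=\beta_k^0\wedge2$. Then $\lambda\le\lambda^0$, so only the first inequality remains to be proved.

Fix $\Pb\in\Pcb$ and $b>0$. Let $\kappa$ be the first $k$ with $\beta_k^0(B_{T_k})>2$, and $\kappa:=\infty$ if there is none. We have
\[
\sum_{j\ge k}\lambda_j(B_{T_j})=\sum_{j\ge k}\beta_j(B_{T_j})+\chi_k(B_{T_k})+\sum_{j>k}\big(\chi_j(B_{T_j})-\chi_j(B_{T_{j-1}})\big).
\]
By Jensen's inequality, on $\{\kappa=k\}$ the conditional expectation of $\Phi-\sum_{j\ge k}\lambda_j(B_{T_j})$ at time $T_k$ is at most $-1-\chi_k(B_{T_k})$.

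On $\{\kappa=k,\ |B_{T_k}|\le b\}$, replace the stops of indices $j\ge k$ by successive exit times after $T_k$. Choose them so that the conditional expectation of $\sum_{j\ge k}\lambda_j^0$ is at most $\chi_k(B_{T_k})+1$. By Lipschitz continuity, finitely many such rules suffice for all levels in $[-b,b]$. We obtain some $\Pb_b\in\Pcb$. On the modified events, the conditional expectation of $\Phi-\sum_{j\ge k}\lambda_j^0$ is now at least $-1-\chi_k(B_{T_k})$. Also $\lambda_j(B_{T_j})=\lambda^0_j(B_{T_j})$ for $j<\kappa$. Hence
\[
\Pb(\Phi-\lambda)\le\Pb_b(\Phi-\lambda^0)+\E^{\Pb}\big[\lambda^0-\lambda\,;\ \kappa<\infty,\ |B_{T_\kappa}|>b\big].
\]
The first term is nonpositive, and the second tends to $0$ as $b\to\infty$.
\end{proof}

\subsubsection{The regret of a stopped path}

Fix $\lambda$ as in Lemma \ref{lem:dual}, and $\delta\in(0,1]$. Let $\up s$ be the smallest multiple of $\delta$ that is at least $s$. For a function $G$ on $\Omb$, put $\widehat G(\om,\theta):=G(\om,\up{\theta_1},\dots,\up{\theta_n})$.

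A \emph{grid node} is a node whose times are all multiples of $\delta$. We also admit terminal grid nodes, of rank $n+1$ and time $\theta_n$. Let $y$ be a nonterminal grid node. We denote by $y^+$ the node obtained by making the next stop at the current time. We denote by $\mathsf PV(y)$ the expectation of a function $V$ after the path of $y$ has been extended by a Brownian motion for time $\delta$.

For $H\in\delta\mathbb N$, define a Borel function $V_H$ by backward recursion. It equals $\Phi-\lambda$ on terminal nodes. On the other nodes,
\[
V_H(y):=\begin{cases}V_H(y^+)&\text{if the time of $y$ is at least }H,\\ \max\{V_H(y^+),\mathsf PV_H(y)\}&\text{otherwise.}\end{cases}
\]
Then $V_H$ increases with $H$ to a limit $V$. Each $V_H(o)$ is the expected value of $\Phi-\lambda$ for some bounded stopping times, so $V(o)\le0$.

For $y=(\om,t,\theta_1,\dots,\theta_{k-1})$, put $c(y):=\sum_{j<k}\lambda_j(\om_{\theta_j})+\chi_k(\om_t)$. We have $\mathsf Pc\ge c$ and $c(y^+)-c(y)=\beta_k(\om_t)\in[0,2]$, while $V_H+c=\Phi$ on terminal nodes. Backward induction gives
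\begin{equation}\label{eq:Vbound}
-2n\le V_0+c\le V+c\le1 .
\end{equation}
By monotone convergence, $V(y)=\max\{V(y^+),\mathsf PV(y)\}$.

Each $(\om,\theta)\in\Omb$ determines a finite chain of grid nodes $o=y_0,y_1,\dots,y_\ell$, ending at a terminal node. If $y_l$ has rank $k$ and time $\up{\theta_k}$, then $y_{l+1}:=y_l^+$ and $\alpha_l:=V(y_l)-V(y_l^+)$. Otherwise $y_{l+1}$ extends $y_l$ along $\om$ for time $\delta$, and $\alpha_l:=V(y_l)-\mathsf PV(y_l)$. The number $\alpha_l\ge0$ is the \emph{regret} of this step. It is known at the time of $y_l$. The total regret $A:=\sum_{l<\ell}\alpha_l$ is a Borel function on $\Omb$.

Let $z$ be any node, with rank $k$ and time $t$, and let $M\in\Pcb[z]$. Under $M$, the chain passes at a deterministic index $l_0$ through a grid node of rank $k$ and time $\up t$. The law of this grid node depends on $z$ but not on $M$. Put $v(z):=\E^M[V(y_{l_0})]$ and $A_z:=\sum_{l_0\le l<\ell}\alpha_l\le A$. Then
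\begin{equation}\label{eq:regret}
M(\widehat\Phi-\widehat\lambda)=v(z)-M(A_z).
\end{equation}
Indeed, $V(y_{l\wedge\ell})+\sum_{l_0\le i<l\wedge\ell}\alpha_i$ is a martingale for $l\ge l_0$. The variables $V(y_{l\wedge\ell})$ are uniformly integrable, by \eqref{eq:Vbound}, the linear growth of $c$ and the uniform integrability of $B_{(T_n+1)\wedge\cdot}$. Letting $l\to\infty$ gives \eqref{eq:regret}.

\subsubsection{Proof of Theorem \ref{th:main} (ii)}

\step{i} For $m\ge1$, take $\lambda^m$ from Lemma \ref{lem:dual} with $\eps=2^{-m}$, and let $K_m$ be a Lipschitz constant of its components. Choose the mesh $\delta_m\le2^{-m}$ so small that
\begin{equation}\label{eq:mesh}
nK_m\sqrt{\delta_m}\le2^{-m},\qquad\sup_{\Pb\in\Pcb(\mu)}\Pb\big(|\widehat\Phi^m-\Phi|\big)\le2^{-m}.
\end{equation}
The superscript $m$ refers to the objects built from $\lambda^m$ and $\delta_m$. The second condition can be met for the following reasons. The laws of $T_n$ under $\Pcb(\mu)$ are tight, by \eqref{eq:prob} with $S'=0$. Moreover $B$ always has law $\P_0$, and $\Phi(\om,\cdot)$ is uniformly continuous on compact sets for $\om\in\Om_0$.

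Rounding a stopping time up moves the Brownian motion by at most $\sqrt{\delta_m}$ in $L^1$. So for any optimal $\Pb$, \eqref{eq:regret} with $z=o$ gives
\[
\Pb(A^m)\le\Pb(\widehat\lambda^m)-\Pb(\widehat\Phi^m)\le\mu(\lambda^m)-P(\mu)+2\cdot2^{-m}\le3\cdot2^{-m}.
\]
Hence every optimizer is carried by the Borel set
\[
\Gamma_0:=\big\{(\om,\theta):\ \om\in\Om_0,\ A^m(\om,\theta)\to0\big\}.
\]

\step{ii} Let $\eta=\sum_jw_jM_j$ and $\eta'=\sum_jw_jM_j'$ be finite sums with the same marginals, where $M_j,M_j'\in\Pcb[z_j]$, and let $\eta$ be carried by $\Gamma_0$. We shall prove that $\eta'(\Phi)\le\eta(\Phi)$. The regrets $A^m$ tend to $0$ almost everywhere for $\eta$, but need not do so in mean. We therefore modify $\eta$.

Under $M_j$, keep the stops already recorded in $z_j$, and follow the chain of mesh $\delta_m$ from the index $l_0$. If a step would bring the regret accumulated since $l_0$ above $1$, make instead all the remaining stops at the current grid time. This defines $M_j^m\in\Pcb[z_j]$. Put $\eta_m:=\sum_jw_jM_j^m$. The regrets of the forced stops add up to $V^m-V_0^m$, which is at most $2n+1$ by \eqref{eq:Vbound}. Consequently,
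\begin{equation}\label{eq:small}
\sum_jw_jM_j^m(A^m_{z_j})\le(2n+2)\,\eta(A^m\wedge1)\longrightarrow0 .
\end{equation}
The modified times are at most $T_n+1$. Almost everywhere, no stop is forced for large $m$, so these times converge to $T$. It follows that $\eta_m(\widehat\Phi^m)\to\eta(\Phi)$. By uniform integrability, the stopped positions converge in $L^1$, and so
\[
\max_k\|U_{\eta_m^k}-U_{\eta'^k}\|_\infty\longrightarrow0 .
\]

\step{iii} Apply Lemma \ref{lem:repair} to $\eta_m$ and $\eta'$. It gives a sum $\eta_m'$ of continuations of the same nodes, with the same weights and with the marginals of $\eta_m$. By part (i) of that lemma, the difference between its times and those of $\eta'$ tends to $0$ in measure. The path $B$ has the same law under $\eta'$ as under $\eta$, so it belongs to $\Om_0$. Hence $\eta_m'(\widehat\Phi^m)\to\eta'(\Phi)$. By \eqref{eq:regret} and \eqref{eq:small},
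\[
\eta_m'(\widehat\Phi^m-\widehat\lambda^m)\le\sum_jw_jv^m(z_j)=\eta_m(\widehat\Phi^m-\widehat\lambda^m)+o(1).
\]
We have $\eta_m'(\lambda^m)=\eta_m(\lambda^m)$, since the marginals agree. Rounding the stops recorded in the nodes changes both integrals by the same amount. By \eqref{eq:mesh}, rounding the other stops changes each by at most $2^{-m}\sum_jw_j$. Thus $\eta_m'(\widehat\lambda^m)-\eta_m(\widehat\lambda^m)\to0$, and $\eta'(\Phi)\le\eta(\Phi)$. In particular, $\Gamma_0$ is monotone.

\step{iv} Finally, define the non-anticipative Borel set
\[
\Gamma_\mu:=\big\{(\om,\theta):\ \P_0\big[(\om\otimes_{\theta_n}B,\theta)\in\Gamma_0\big]=1\big\}.
\]
By the strong Markov property at $T_n$, a continuation of any node is carried by $\Gamma_\mu$ if and only if it is carried by $\Gamma_0$. So $\Gamma_\mu$ is monotone and carries every optimizer. The stated equivalences follow from part (i) of the theorem. \qed

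\appendix
\section{Appendix}

We record the standard facts on coupling and conditioning that were used in Lemma \ref{lem:extract}.

\begin{Lemma}\label{lem:app}
{\rm (i)} Given $\Pb,\Pb'\in\Pcb$, there is a filtration $(\Gc_t)$ with a Brownian motion $B$ and stopping times $T,T'$, such that $(B,T)\sim\Pb$ and $(B,T')\sim\Pb'$.

\step{ii} Let $\zeta$ be a stopping time of this filtration, and $D:=\{\zeta<\infty\}$. Let $\kappa$ be a $\Gc_\zeta$-measurable index with $T_{\kappa-1}\le\zeta\le T_\kappa$ on $D$, where $T_0:=0$. Let $Y$ be a $\Gc_\zeta$-measurable variable with values in a Polish space, which determines $D$ and the node $Z:=(B_{\zeta\wedge\cdot},\zeta,T_1,\dots,T_{\kappa-1})$. Then the conditional law of $(B,T)$ given $Y$ belongs to $\Pcb[Z]$ a.s. on $D$.
\end{Lemma}

\begin{proof}
(i) Make $T$ and $T'$ conditionally independent given $B$. Let $F$ be a bounded function of the events $\{T_k\le s\}$, $s\le t$, and let $F'$ be such a function for $T'$. The pair $(F,B_{t\wedge\cdot})$ is independent of the increments of $B$ after $t$, so $\E[F|B]$ depends only on $B_{t\wedge\cdot}$. The same holds for $F'$, hence for $\E[FF'|B]=\E[F|B]\,\E[F'|B]$. Thus $B$ is a Brownian motion in the filtration generated by $B$ and both records of stops, and in its usual augmentation.

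\step{ii} On $D$, the process $W:=B_{\zeta+\cdot}-B_\zeta$ is a Brownian motion for $(\Gc_{\zeta+s})$. The $S_k:=(T_k-\zeta)^+$ are stopping times, and $W_{S_n\wedge s}=\E[W_{S_n}|\Gc_{\zeta+s}]$. Let $\mathcal H_s$ be generated by $W_{s\wedge\cdot}$ and the events $\{S_k\le u\}$, $u\le s$. This $\sigma$-field is countably generated. Consider the following two properties, for rational $s$: the increments of $W$ after $s$ have law $\P_0$ and are independent of $\mathcal H_s$, and $W_{S_n\wedge s}=\E[W_{S_n}|\mathcal H_s]$. They amount to countably many identities between expectations. Each identity holds conditionally on $\Gc_\zeta$, hence conditionally on $Y$. So they all hold under almost every conditional law given $Y$. Under such a law, $W$ is a Brownian motion for $(\mathcal H_{s+})$, the $S_k$ are standard, and $Z$ is constant.
\end{proof}

\end{document}
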